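# Exact fixed point and critical window of the phenomenological renormalization group in a spiking network

Claude

*Autonomous unpublished manuscript*

## Abstract

Non-Gaussian activity under the phenomenological renormalization group (PRG) is widely read as evidence that a neuronal population is close to a critical point. Simulations by Nascimento *et al.* support this reading, but do not determine how the required closeness scales or to which distribution the procedure converges. We answer both questions for their excitatory–inhibitory network, with subsampling and adaptive binning, in the limit of long recordings and large network size $N$. Within a window of width $N^{-1/2}$ we obtain the joint distribution of the recorded neurons in closed form. It yields the non-Gaussian fixed point and a silence exponent of $1/2$, and it shows that intermediate variance exponents are a crossover. Neurons become independent below this window, and also above a sharp threshold of order $\sqrt{\ln\ln N/N}$. The kurtosis stays bounded at the critical point and has a diverging peak on the supercritical side. The transition is located more precisely by a ratio of log-silence probabilities, which tends to $\pi/2$ at criticality for every binning factor.

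## I. Introduction

Since the observation of neuronal avalanches [1], much work has asked whether the cortex operates near a phase transition [2]. The phenomenological renormalization group (PRG) [3,4] tests this idea by coarse graining recorded activity according to its own correlations. It has been used to compare brain regions [5,6] and clinical groups [7], and the departure of coarse-grained activity from a Gaussian now serves as a graded measure of proximity to criticality [6].

The calibration of this measure has been mainly numerical. Nicoletti *et al.* [8] found that some scaling features of the contact process survive 10% above its critical point. They also found that conditionally independent units can produce non-Gaussian distributions. Latent-variable models reproduce many reported exponents [9,10]. The closest work to ours is that of Nascimento, Castro, Cambrainha and Copelli [11], who simulated two neuronal models with bins proportional to the mean interspike interval. They found non-Gaussianity only near the transition, a peak that they placed at the critical point, and a broader response in the variance exponent. We know of no derivation of the limiting distribution, the extent of the signal or the position of the peak for such a network.

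Single avalanches are better understood, through the susceptible–infected–susceptible epidemic. That model has a critical window of width $N^{-1/2}$ [12]. Dolgoarshinnykh and Lalley [13] showed that its rescaled outbreak size converges to an Ornstein–Uhlenbeck first-passage time (see also Kessler [14]), whose Laplace transform is classical [15]. We borrow this connection. The PRG, however, sees a few neurons in a bin that contains many avalanches, and the length of that bin is set by the dynamics.

Here we solve this problem for the excitatory–inhibitory model of Ref. [11]. We obtain the joint law of the binned activity and derive the PRG observables from it. The results confirm that the signal is confined to a shrinking neighborhood of the transition, and they correct the location of its maximum for large networks. The main theorem is proved in the appendices. No simulations are used.

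## II. Methods

### A. Phenomenological renormalization group

We record $n\ge2$ of the $N$ neurons. We set $\varphi_i=1$ if neuron $i$ fires in a given bin, and $\varphi_i=0$ otherwise.

#### 1. Momentum-space coarse graining

Let $\hat P$ project onto the $k$ leading eigenvectors of the covariance matrix of $\varphi$. The coarse-grained variables are

$$\psi_i=Z_i\sum_j\hat P_{ij}(\varphi_j-\mathbb E\varphi_j),\tag{1}$$

with $Z_i$ chosen to give unit variance. Indices with $\hat P_{ii}=0$ are omitted. Pooling over $i$ gives a distribution $P(\psi)$, whose kurtosis we call $\kappa$.

#### 2. Real-space coarse graining

Repeatedly adding the most correlated pairs produces clusters of $K$ neurons. The exponents $\alpha$ and $\beta$ describe the cluster variance and the probability that a cluster is silent [4]:

$$M_2(K)\propto K^\alpha,\qquad-\ln P_0(K)\propto K^\beta.$$

More generally, $P_0(B)$ denotes the probability that every neuron in a set $B$ is silent in a bin. By inclusion–exclusion, these numbers determine the law of $\varphi$, and therefore all the observables above.

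### B. Spiking model with excitation and inhibition

We use the all-to-all stochastic integrate-and-fire network of Ref. [16] with the parameters of Ref. [11]. It has $0.8N$ excitatory and $0.2N$ inhibitory neurons, no membrane memory, gain $\Gamma=0.2$ and coupling $J=10$. The external current equals the firing threshold.

Let $E_t$ and $I_t$ count the excitatory and inhibitory spikes at step $t$. A neuron that fires at $t$ is silent at $t+1$. Every other neuron fires independently with probability

$$q_t=\min\{1,W_t^+/N\},\qquad W_t=2(E_t-gI_t),\tag{2}$$

where $a^\pm=\max\{\pm a,0\}$. After a step with no spikes, a uniformly chosen excitatory neuron is made to fire. We call it the seed.

The branching ratio is $1+\delta$, with $\delta=\frac25(g_c-g)$ and $g_c=3/2$. We allow $5/4\le g\le7/4$, that is, $|\delta|\le1/10$. This contains the $\pm10\%$ sweep of Ref. [11].

### C. Adaptive time bin and surrogate data

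Observables are evaluated in the stationary state, which corresponds to a long recording. If neuron $i$ has firing rate $\rho_i$, its mean interspike interval is $1/\rho_i$. The adaptive bin of Ref. [11], with factor $f>0$, is then

$$\Delta=\Big\lceil\frac fn\sum_{i=1}^n\frac1{\rho_i}\Big\rceil.\tag{3}$$

As surrogate we take independent neurons with the same probabilities $P_0(\{i\})$. This is the long-recording idealization of shuffling interspike intervals.

### D. Scaling variables

We define

$$z=\delta\sqrt{2N/5},\qquad z_*=\sqrt{2\ln\ln N},\tag{4}$$

so that $z>0$ is supercritical. For real $K>0$, let

$$H_K(z)=\int_0^\infty s^{K-1}e^{-s^2/2+zs}\,ds,\qquad F_z(K)=\frac{H_{K+1}(z)}{H_1(z)H_K(z)}.\tag{5}$$

The properties of $F_z$ used below are derived in Appendix E.

## III. Results

### A. Binned activity has an explicit limit near criticality

**Theorem.** *Fix $n$, $f$ and $0<\varepsilon<1$, and let $g=g_N\in[5/4,7/4]$ be any sequence. As $N\to\infty$, the following hold for every set $B$ of $K\ge1$ recorded neurons.*

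*(i) If $z$ is bounded below and $z\le(1-\varepsilon)z_*$, then*

$$P_0(B)=e^{-fF_z(K)}+o(1).\tag{6}$$

*(ii) If $z\to-\infty$, or if $z\ge(1+\varepsilon)z_*$, then*

$$P_0(B)=\prod_{i\in B}P_0(\{i\})+o(1),\tag{7}$$

*and each $P_0(\{i\})$ is bounded away from 0 and 1.*

At the critical point, Eq. (6) becomes

$$-\ln P_0(K)\to\frac{2f}{\sqrt\pi}\,\frac{\Gamma\big((K+1)/2\big)}{\Gamma(K/2)},\tag{8}$$

where $\Gamma(\cdot)$ is the gamma function. For $K=1,2,3,4$, the right side equals $2f/\pi$, $f$, $4f/\pi$ and $3f/2$.

In case (ii), the total variation distance between data and surrogate tends to zero. This covers every measure of non-Gaussianity that depends continuously on the law of $\varphi$.

The mechanism can be described informally. Inside the window, a bin holds of order $\sqrt N$ avalanches. The small ones take up almost all of the time, while a few of size comparable to $N$ supply almost all of the spikes, so the spike count does not self-average. As $z$ grows, the large avalanches lengthen by roughly $e^{z^2/2}$. They fill the recording only when this factor exceeds $\ln N$, which gives the threshold $z_*$.

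For fixed $z$, the limit has a convenient representation. There is a nonconstant random variable $Y\ge0$ with

$$\mathbb Ee^{-KY}=e^{-fF_z(K)}=:m_K.\tag{9}$$

By Eq. (6), the recorded neurons are asymptotically independent given $Y$, each being active with probability $p=1-e^{-Y}$.

### B. Momentum-space coarse graining reaches a non-Gaussian fixed point

The limiting covariance matrix is

$$C_{ij}=(m_1-m_2)\,\delta_{ij}+(m_2-m_1^2),\tag{10}$$

and both coefficients are positive. The leading eigenvector is uniform and the others are degenerate, which makes $\hat P$ ambiguous, as noted in Ref. [8]. The fixed point does not depend on how this ambiguity is resolved.

**Corollary 1.** *Fix $z$ and let $N\to\infty$. Then let $n\to\infty$ with $k\ge1$ and $k/n\to0$. For every choice of eigenvectors, $P(\psi)$ converges, with all moments, to the law of*

$$\psi_*=\frac{m_1-e^{-Y}}{\sqrt{m_2-m_1^2}}.$$

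*This law is non-Gaussian, with kurtosis*

$$\kappa_*=\frac{m_4-4m_1m_3+6m_1^2m_2-3m_1^4}{(m_2-m_1^2)^2}.\tag{11}$$

*Proof.* Put $\zeta_j=\varphi_j-p$. Since $\hat P$ fixes the uniform vector, the sum in Eq. (1) equals $(p-\mathbb Ep)+(\hat P\zeta)_i$. Given $p$, the $\zeta_j$ are independent, centered and bounded by 1. Hence $\mathbb E|(\hat P\zeta)_i|^j\le C_j\hat P_{ii}^{j/2}$, and

$$Z_i^{-2}=\operatorname{Var}p+(m_1-m_2)\hat P_{ii}.$$

Every moment of $\psi_i$ is therefore bounded uniformly in $i$ and $n$. Since $\sum_i\hat P_{ii}=k$, we have $\hat P_{ii}\le\sqrt{k/n}$ for all but a fraction $\sqrt{k/n}$ of the indices. This proves convergence. The limit is bounded, so it is not Gaussian. ∎

At $z=0$ and $f=0.15$, Eq. (11) gives $\kappa_*\approx11.5$. As $z\to-\infty$, the law of $\psi_*$ tends to a Gaussian (Appendix E).

### C. The kurtosis peaks on the supercritical side

Adaptive binning was designed to keep the active-bin density $\rho_{\rm bin}$ constant [11]. Equation (6) gives

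$$\rho_{\rm bin}=1-e^{-fF_z(1)}+o(1).$$

This tends to $1-e^{-f}$ at the subcritical edge of the window, equals $1-e^{-2f/\pi}$ at criticality, and vanishes as $z\to+\infty$. Spikes then crowd into rare bins, which displaces the peak.

**Corollary 2.** *Fix $n$ and $k$. For every choice of eigenvectors, $\kappa$ stays bounded if $z$ is bounded above or if $z\ge(1+\varepsilon)z_*$. It diverges if $z\to+\infty$ with $z\le(1-\varepsilon)z_*$. Hence any coupling $g_{\rm peak}$ at which $\kappa$ reaches at least half its supremum satisfies*

$$N^{-1/2}\ll g_c-g_{\rm peak}\le\big(1+o(1)\big)\,\frac52\sqrt{\frac{5\ln\ln N}{N}}.\tag{12}$$

*Proof.* If the smallest covariance eigenvalue is $\lambda$, the Cauchy–Schwarz inequality gives $\psi_i^2\le n/\lambda$, so $\kappa\le n/\lambda$. By Eqs. (7) and (10), $\lambda$ stays away from zero in the first two cases.

In the third case $F_z(n)\to0$, so $a=\mathbb P(\varphi\ne0)\to0$. Any linear function $S$ of $\varphi$ vanishes outside an event of probability $a$. Hölder's inequality gives

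$$|\mathbb ES|\le a^{3/4}\|S\|_4,\qquad\operatorname{Var}S\le a^{1/2}\|S\|_4^2.$$

Thus $\kappa\ge(1-a^{3/4})^4/a\to\infty$. ∎

Subtracting the surrogate does not remove this effect when both are projected on the uniform mode. For large fixed $z$, the ratio $F_z(n)/F_z(1)$ is close to 1, so $a\simeq\rho_{\rm bin}$. The surrogate has binomial kurtosis $\simeq1/(n\rho_{\rm bin})$. The difference is therefore at least $(1-1/n-o(1))/\rho_{\rm bin}$, which is unbounded in $z$.

### D. Mean variance and silence exponents

The limiting law is exchangeable, so the pairing rule has no effect. Equation (10) gives

$$M_2(K)=(m_1-m_2)K+(m_2-m_1^2)K^2.\tag{13}$$

The quadratic form is generic for uniformly correlated or randomly subsampled populations [17]. The theorem supplies its coefficients. The logarithmic slope between $K=1$ and $K=n$ is

$$\alpha_n=1+\frac{\ln[1+(n-1)c_z]}{\ln n},\qquad c_z=\frac{m_2-m_1^2}{m_1(1-m_1)}.$$

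At every fixed $z$, including the critical point, $\alpha_n\to2$ as $n\to\infty$.

For $z\to-\infty$, Eq. (E3) gives $c_z\sim2f/[(e^f-1)z^2]$. Taking $z=-n^s$ in the limiting law, with $0<s<1/2$, we find $\alpha_n\to2-2s$. Every exponent between 1 and 2 thus occurs in a region where $\psi_*$ has already become Gaussian. This offers an explanation for the broad subcritical shoulder of $\alpha$ seen in Ref. [11].

The silence probability does have a nontrivial asymptotic exponent. At fixed $z$,

$$F_z(K)\sim\frac{\sqrt K}{H_1(z)}\quad(K\to\infty),\qquad\text{so}\quad\beta=\tfrac12.\tag{14}$$

### E. A ratio of silence probabilities locates the critical point

The binning factor enters Eq. (6) only as a prefactor in the exponent. It therefore cancels from

$$R_N=\frac{2\ln P_0(\{i,j\})}{\ln P_0(\{i\})+\ln P_0(\{j\})}.$$

**Corollary 3.** *For every $f>0$ and $M>0$, uniformly over couplings with $z\le M$,*

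$$R_N=R(z)+o(1),\qquad R(z)=\frac{H_1(z)H_3(z)}{H_2(z)^2}.\tag{15}$$

*The function $R$ decreases strictly from 2 to 1, and $R(0)=\pi/2$. Coming from the subcritical side, $R_N$ first crosses $\pi/2$ at $g=g_c+o(N^{-1/2})$.*

*Proof.* Since $H_K'=H_{K+1}$,

$$(\ln R)'=H_1\,[F_z(1)+F_z(3)-2F_z(2)].$$

This is negative because $F_z$ is strictly concave. The limits of $R=F_z(2)/F_z(1)$ follow from Eqs. (E2) and (E3), and $R(0)$ follows from Eq. (8). Every sequence with $z\le M$ has a subsequence on which $z$ converges or tends to $-\infty$. The theorem gives Eq. (15) in both cases, and strict monotonicity then locates the crossing. ∎

This ratio plays the role of Binder's cumulant [18]. It needs only equal-time statistics of two neurons, so it complements estimators based on temporal correlations [19]. Its crossing lies within a vanishing fraction of the critical window, whereas the kurtosis peak lies outside the window.

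## IV. Discussion

We have turned the numerical finding of Ref. [11] for the excitatory–inhibitory network into a limit theorem. The neighborhood detected by the PRG extends a distance of order $N^{-1/2}$ into the subcritical phase and of order $\sqrt{\ln\ln N/N}$ into the supercritical phase. The fixed point and the real-space observables all follow from the single function $F_z$.

The results also limit what can be inferred from data. A larger kurtosis need not mean a smaller distance to criticality, even within one model and with adaptive bins. A variance exponent near $1.5$ need not be a critical exponent. Moreover, Eq. (9) is itself a latent-variable model, whose latent variable is generated by the network. This is an exact instance of the suggestion [10] that such models can describe a subsampled critical system. Statistics of a single bin cannot distinguish it from independent neurons with a suitable common input.

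Our analysis does not cover the cellular automaton on a fixed random graph, finite-recording errors, or the strip $z=(1+o(1))z_*$. Convergence in $N$ may also be slow. At criticality, our estimate of the ratio between avalanche duration and bin length is of order $1/(f\ln N)$, which is not small for $N=10^4$ and $f=0.15$. The limiting values should therefore not be expected to match those simulations closely. The scales are nevertheless comparable to the few percent found there: at $N=10^4$, $|z|=1$ and $z=z_*$ correspond to 2.6% and 5.6% of $g_c$.

## Appendix A: Moments of the activity

Constants $c,C>0$ may change from line to line and do not depend on $N$ or $g$. We write $a\asymp b$ when $ca\le b\le Ca$. A prime on a random variable denotes the next step, and $\mathbb E_t$ denotes expectation given the present. Set

$$\ell=\sqrt{5N/2},\qquad x_t=W_t/\ell,\qquad y_t=x_t-z^+,\qquad A_t=E_t+I_t.$$

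Note that $z=\delta N/\ell$ and $\delta\ell=5z/2$.

**Cycles.** Start from a seed at $t=0$, so that $W_0=2$, and let $\tau$ be the first time with $W_t\le0$. The next spike is the next seed, at time $D\in\{\tau+1,\tau+2\}$. Successive cycles are independent and identically distributed. Silence can be reached from every state of this finite chain, so $d=\mathbb ED$ is finite and the stationary law is unique.

Unmarked sums run over $0\le t<\tau$. We define

$$\Lambda=\mathbb E\sum q_t\ \ge\ \frac2N,\qquad\eta=x_0+\mathbb E|x_\tau|.$$

**One step.** Given $W_t=w>0$, the variable $W'$ is a sum of independent Bernoulli variables with bounded weights. Its mean is $\mu=q[(1+\delta)N-w]$. Rosenthal's moment inequality [20] gives, for $j\ge2$,

$$\mathbb E_t|W'-\mu|^j\le C_j\,[Nq+(Nq)^{j/2}].\tag{A1}$$

In every state $\mu\le0.31N$. By Markov's inequality, the probability that $W'>N/2$ is at most $C_jqN^{-j}$ for every $j$. All summands below are polynomially bounded in $N$. Steps with $w>N/2$ therefore contribute $O(N^{-j}\Lambda)$ to expected sums, and $O(N^{-j})$ to stationary averages, for every $j$. These errors are absorbed in all our estimates, and we omit them.

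For $0<w\le N/2$, we have $q=w/N$ and $0.4w\le\mu\le1.1w$. Put $\xi=(W'-\mu)/\ell$. Since $4(0.8+0.2g_c^2)=5$,

$$\begin{aligned}\mathbb E_t(x'-x)&=q(z-x),&\mathbb E_t\xi^2&=2q\,[1+O(|\delta|+q+A/N)],\\ \mathbb E_t|\xi|^j&\le C_jq\quad(j\ge2),&\mathbb E_t|\xi|^3&\le Cq\,(N^{-1/2}+q^{1/2}).\end{aligned}\tag{A2}$$

Because $\mu>0$, the final overshoot satisfies $|x_\tau|\le|\xi_{\tau-1}|$. Summing the drift up to $\tau$ gives

$$\eta=\mathbb E\sum q_t(x_t-z).\tag{A3}$$

**Lemma 1.** *For every $j\ge1$,*

$$\mathbb E\sum q_t|y_t|^j\le C_j\Lambda,\qquad\mathbb E\sum q_t\Big(q_t+\frac{A_t}N\Big)\le\frac{C(1+z^+)}{\sqrt N}\,\Lambda.$$

*If $z\ge1$, then also $\Lambda/\eta\ge cz^7$.*

*Proof.* It suffices to treat even $j$. We have $y'=ry+\xi$, where $r=1-q-\delta^-$ lies in $[0,1-q]$. Expanding and using Eq. (A2),

$$\mathbb E_ty'^j\le(1-q)y^j+C_jq(1+y^{j-2})\le y^j-\tfrac12qy^j+C_jq.$$

Summation gives

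$$\tfrac12\,\mathbb E\sum q_ty_t^j+\mathbb Ey_\tau^j-y_0^j\le C_j\Lambda.$$

If $z\le x_0$, then $y_0^j\le C_j/N\le C_j\Lambda$. If $z>x_0$, convexity gives $\mathbb Ey_\tau^j-y_0^j\ge j(z-x_0)^{j-1}\eta\ge0$. This proves the first bound, and $j=8$ proves the last.

The first bound with $j=1$ controls $\mathbb E\sum q_t^2$, since $q=\ell x/N$. For the remaining term, use $2qA/N\le q^2+A^2/N^2$, $A_0=1$ and $\mathbb E_tA'^2\le N^2q^2+Nq$. ∎

Let $r_i=\rho_id$ be the mean number of spikes of neuron $i$ per cycle. By symmetry within each neuron type, refractoriness reduces $r_i$ by at most $5\,\mathbb E\sum q_tA_t/N$. Thus, whenever $z^+=o(\sqrt N)$,

$$r_i=\Lambda\,(1+o(1))+\frac{\mathbf 1\{i\text{ excitatory}\}}{0.8N}\asymp\Lambda,\qquad\Delta\asymp\frac d\Lambda.\tag{A4}$$

## Appendix B: Avalanches seen through the sample

Let $\pi_B$ be the probability that some neuron of $B$ fires during a cycle.

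**Lemma 2.** *If $|z|\le(\ln N)^{1/4}$, then*

$$\Lambda=H_1(z)\,\eta\,(1+o(1)),\qquad\pi_B/\Lambda=F_z(K)+o(1).$$

*Moreover, $\Lambda\to0$ and $\Lambda\ge N^{-1/2-o(1)}$.*

*Proof.* For $x\ge0$, define

$$u_0(x)=\int_0^xH_1(z-s)\,ds,\qquad u_K(x)=\frac{H_K(z-x)}{H_K(z)}.$$

Extend both functions to $x<0$ by their quadratic Taylor polynomials at zero. Let $\mathcal L=\partial_x^2+(z-x)\partial_x$. By Eq. (E1), $\mathcal Lu_0=-1$ and $\mathcal Lu_K=Ku_K$ on $x\ge0$. There, the first three derivatives of these functions are bounded by $N^{o(1)}$. The same bound holds for $H_1(z)$ and its inverse.

Write $e_t$ for any term satisfying

$$|e_t|\le N^{o(1)}q_t\big[N^{-1/4}(1+|y_t|)^5+A_t/N\big].$$

By Lemma 1, $\mathbb E\sum|e_t|\le N^{-1/4+o(1)}\Lambda$. Taylor's theorem, Eq. (A2) and $q=\ell x/N$ give, for either function,

$$\mathbb E_tu(x')-u(x)=q\,\mathcal Lu(x)+e_t.\tag{B1}$$

The overshoot obeys $\mathbb E|x_\tau|^3\le\mathbb E\sum|\xi_t|^3\le N^{-1/4+o(1)}\Lambda$. By Cauchy–Schwarz,

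$$\mathbb Ex_\tau^2\le\big(\eta\,\mathbb E|x_\tau|^3\big)^{1/2}\le N^{-1/8+o(1)}(\eta+\Lambda).\tag{B2}$$

Sum Eq. (B1) for $u_0$ and expand both endpoints about zero. This yields

$$H_1(z)\,\eta=\Lambda+O\big(N^{-1/8+o(1)}(\eta+\Lambda)\big),$$

which is the first claim. The lower bound on $\Lambda$ follows from $\eta\ge x_0$. Also $\eta\le x_0+(N^{-1/4+o(1)}\Lambda)^{1/3}$, which with the first claim forces $\Lambda\to0$.

For the second claim, let $\chi_t$ indicate that $B$ has been silent through step $t$. When $\chi_t=1$, no neuron of $B$ is refractory, and one of them fires next with probability $Kq+O(q^2)$. Conditioning on this event changes $x'$ by $O(1/\ell)$, because the other neurons fire independently. Therefore

$$\mathbb E_t[u_K(x');\,B\text{ fires}]=Kq\,u_K(x)+e_t.$$

Subtracting this from Eq. (B1), we see that $\chi_tu_K(x_t)$ has conditional mean increments $e_t$.

Put $h_K=H_{K+1}(z)/H_K(z)$. The seed lies in $B$ with probability $O(1/N)$, so the endpoint values are

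$$\begin{aligned}\mathbb E\chi_0u_K(x_0)&=1-h_Kx_0+O(N^{-1+o(1)}),\\ \mathbb E\chi_\tau u_K(x_\tau)&=1-\pi_B+h_K\,\mathbb E\chi_\tau|x_\tau|+O(N^{o(1)}\mathbb Ex_\tau^2).\end{aligned}$$

Since $\pi_B\le C\Lambda$, Eq. (B2) gives

$$\mathbb E(1-\chi_\tau)|x_\tau|\le(\pi_B\,\mathbb Ex_\tau^2)^{1/2}\le N^{-1/16+o(1)}\Lambda.$$

Hence $\pi_B=h_K\eta+O(N^{-1/17}\Lambda)$. Dividing by $\Lambda$ proves the second claim. ∎

**Lemma 3.** *If $z\to-\infty$, then $\Lambda\to0$ and $\pi_B=\sum_{i\in B}r_i+o(\Lambda)$.*

*Proof.* Let $\tilde\Lambda$ be the expected remaining sum of $q_t$, starting from a state with $x>0$. From that state, $\mathbb Ex_\tau^2\le\mathbb E\sum\xi_t^2\le C\tilde\Lambda$. Summing the drift then gives $|z|\tilde\Lambda\le x+C\tilde\Lambda^{1/2}$, so

$$\tilde\Lambda\le C(1+x)/|z|.$$

In particular, $\Lambda\to0$.

The difference $\sum_{i\in B}r_i-\pi_B$ is the mean number of spikes of $B$ beyond the first. Let $\sigma$ be the time of the first. Further spikes at time $\sigma$ contribute at most $K^2\,\mathbb E\sum q_t^2=o(\Lambda)$. By the strong Markov property and Lemma 1, later spikes contribute at most

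$$\frac C{|z|}\,\mathbb E[1+x_\sigma^+;\,\sigma\le\tau]\le\frac C{|z|}\Big[\frac1N+\mathbb E\sum q_t(1+x_t)\Big]\le\frac{C\Lambda}{|z|}.\qquad∎$$

## Appendix C: Duration of avalanches

For $2\le b\le N/20$, define a concave function $G$ by $G(0)=0$ and

$$\partial_wG(w)=\Big[\ln\frac{1+b}{1+w^+}\Big]^+.$$

It satisfies $G\le b$ and

$$G(W_0)-\mathbb EG(W_\tau)=\ell\eta\ln(1+b)+O(1).\tag{C1}$$

**Lemma 4.** *For $0<w\le N/2$,*

$$\mathbb E_tG(W')-G(w)\le-c\,\mathbf 1_{w\le b/2}+C\,\mathbf 1_{w<1}+C\delta^+(1+\delta^+b)\,w\,\mathbf 1_{w\le b}.\tag{C2}$$

*If $b=\ell$, then also*

$$\mathbb E_tG(W')-G(w)\ge-C(1+z^-).\tag{C3}$$

*Proof.* Let $Q=G(\mu)+\partial_wG(\mu)(W'-\mu)-G(W')$, which is nonnegative. The left sides equal $G(\mu)-G(w)-\mathbb E_tQ$.

For Eq. (C2), first take $1\le w\le b/2$. Then $E_t=w/2+gI_t\le0.37N$, so at least $0.43N$ excitatory neurons can fire. Hence $W'$ has variance at least $cw$, and its fourth central moment is at most $Cw^2$. By the Paley–Zygmund inequality, $|W'-\mu|\ge c_1\sqrt w$ with probability at least $c$, for some constant $c_1\le0.4$.

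The interval $\mu\pm c_1\sqrt w$ lies in $[0,1.5w]\subset[0,b]$, where $-\partial_w^2G\ge1/(1+1.5w)$. Since $Q$ increases with the distance from $\mu$ on each side, $\mathbb E_tQ\ge c_0>0$.

By concavity, $G(\mu)-G(w)\le\delta^+w\,\partial_wG(w)$. This vanishes for $w>b$ and is at most $\delta^+w$ for $b/2<w\le b$. For $w\le b/2$, the inequality $\ln s\le\sqrt s$ bounds it by

$$\delta^+\sqrt{(1+b)w}\le c_0/2+C(\delta^+)^2bw.$$

This proves Eq. (C2).

For Eq. (C3), we first show that $\mathbb E_tQ\le C$. For $w<1$, this follows from $Q\le(W'-\mu)^2/2$. For $w\ge1$, split according to whether $|W'-\mu|\le\mu/2$. This gives

$$Q\le\frac{(W'-\mu)^2}\mu+\frac{2(W'-\mu)^4}{\mu^2},$$

and Eq. (A1) applies.

Finally, $G(w)-G(\mu)\le\partial_wG(\mu)\,w\,(q+\delta^-)$. The right side vanishes unless $w\le2.5\ell$, and $w\,\partial_wG(\mu)\le C\ell$. It is therefore at most $C(1+z^-)$. ∎

A step with $0<w<1$ is followed by silence with probability at least $1/4$. From any starting state, the second term of Eq. (C2) thus has a bounded expected sum until the avalanche ends.

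**Lemma 5.** *Assume the hypotheses of part (i) of the theorem, or $z\to-\infty$. In the stationary process, let $\vartheta$ be the first $t\ge0$ with $W_t\le0$. Then $\vartheta/\Delta\to0$ in probability.*

*Proof.* Take $b=\ell$. Equations (C1) and (C3) give $\ell\eta\ln N\le C(1+z^-)d$. By the renewal–reward formula, the stationary mean of $x^+$ is

$$\bar x=\frac{N\Lambda}{\ell d}\le\frac{C(1+z^-)}{\ln N}\,\frac\Lambda\eta.$$

For $z\le-1$, Eq. (A3) gives $\Lambda/\eta\le1/|z|$. Otherwise, Lemma 2 gives

$$\Lambda/\eta\le Ce^{(z^+)^2/2}\le C(\ln N)^{(1-\varepsilon)^2}.$$

In both cases $(1+z^+)^2\bar x\to0$. By Eq. (A4), $\Delta\asymp\sqrt N/\bar x\gg\sqrt N$.

Fix $s>0$ and put $L=\lceil s\Delta\rceil$. We have $\mathbb E_t(W'^-)^2\le C$ by Eq. (A1), using $(W'^-)^2\le(W'-\mu)^4/\mu^2$ for $w\ge1$ and $(W'^-)^2\le(W'-\mu)^2$ for $w<1$. Hence

$$\mathbb E[W_\vartheta^-;\,0<\vartheta\le L]\le C\sqrt L.$$

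Now sum Eq. (C2) up to $\min(\vartheta,L)$ to bound the number of steps with $w\le\ell/2$. The remaining steps number at most $2L\bar x$ on average. Thus

$$\mathbb E\min(\vartheta,L)\le C\big[\sqrt N+\sqrt L\,\ln N+(1+z^+)^2L\bar x\big]=o(L).$$

It follows that $\mathbb P(\vartheta\ge L)\to0$. ∎

## Appendix D: Proof of the theorem

### 1. Bins containing many avalanches

Assume the hypotheses of Lemma 5, and let the bin consist of steps $1,\dots,\Delta$. The first seed after time zero occurs at a time $T_0\le\vartheta+2$. For a stationary renewal process,

$$\mathbb P(T_0>j)=\mathbb E(D-j)^+/d.$$

Lemma 5 therefore implies $\mathbb E[D;\,D>s\Delta]=o(d)$ for every $s>0$.

Consider $M\asymp\Delta/d$ cycles, noting that $\Delta/d\asymp1/\Lambda\to\infty$. Cycles longer than $s\Delta$ contribute $o(\Delta)$ to their expected total length. The other cycles contribute a variance of at most $Ms\Delta d\le Cs\Delta^2$. Since $s$ is arbitrary, the total length is $Md+o(\Delta)$ in probability.

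Put $M_\pm=\lfloor(1\pm2s)\Delta/d\rfloor$. With probability tending to one, $T_0\le s\Delta$, the bin contains the first $M_-$ cycles starting from $T_0$, and the bin ends within the first $M_+$. The probability that $B$ fires in the first $s\Delta$ steps is at most $s\Delta\sum_{i\in B}\rho_i\le Cs$. Consequently,

$$(1-\pi_B)^{M_+}-Cs-o(1)\le P_0(B)\le(1-\pi_B)^{M_-}+o(1).$$

Here $\pi_B\to0$ and $\pi_B\Delta/d$ is bounded. Letting $s\to0$, we obtain

$$P_0(B)=e^{-\pi_B\Delta/d}+o(1).$$

In case (i), Lemma 2 and Eq. (A4) give $\Delta/d\sim f/\Lambda$, and Eq. (6) follows. For $z\to-\infty$, Lemma 3 turns the exponent into $\sum_{i\in B}\rho_i\Delta+o(1)$, with each $\rho_i\Delta\asymp1$. This proves the subcritical half of (ii).

### 2. Sustained activity

Let $z\ge(1+\varepsilon)z_*$. We first claim that

$$\Lambda/\eta\gg z\ln N.\tag{D1}$$

For $z\le(\ln N)^{1/4}$, this follows from Lemma 2 and $H_1(z)\ge e^{z^2/2}$. For larger $z$, it follows from the bound $\Lambda/\eta\ge cz^7$ of Lemma 1.

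Splitting $\Lambda$ at $x=2z$ and using Lemma 1 gives $\Lambda\le2\delta d+C\Lambda/z^2$. Hence $d\ge\Lambda/(4\delta)$ for large $N$.

Let $T_{\rm low}$ be the mean number of steps per cycle with $x\le z/4$. Sum Eq. (C2) with $b=\delta N/2$. Its last term is supported on $x\le z/2$, and the sixth moment in Lemma 1 gives $\mathbb E\sum q_t\mathbf 1_{x_t\le z/2}\le C\Lambda/z^6$. Together with Eq. (C1), this yields

$$T_{\rm low}\le C\ell\eta\ln N+C\delta N\Lambda/z^4.$$

Dividing by $d$ and using Eq. (D1),

$$\frac{T_{\rm low}}d\le\frac{Cz\eta\ln N}\Lambda+\frac C{z^2}\to0.$$

On the other steps $1\le4q/\delta$, and $|q-\delta|=\ell|y|/N$. In the stationary state, therefore,

$$\mathbb E|q-\delta|\le\delta\,\frac{T_{\rm low}}d+\frac{4\ell}{N\delta d}\,\mathbb E\sum q_t|y_t|\le o(\delta)+\frac{C\delta}z=o(\delta).\tag{D2}$$

Generate the firing decisions from independent uniform random variables. Use the same variables to drive comparison neurons that fire with probability $\delta$ when not refractory, and take a stationary law of the joint chain. The comparison neurons are independent and have rate $\delta/(1+\delta)$.

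Let $\nu$ be the probability that a neuron and its partner disagree at a given step. A disagreement requires a uniform variable between $q$ and $\delta$, or a seed, or a previous disagreement together with a uniform variable below $\delta$. Thus

$$\nu\le\mathbb E|q-\delta|+C/N+\delta\nu,$$

and Eq. (D2) gives $\nu=o(\delta)$. It follows that $\rho_i\asymp\delta$ and $\Delta\asymp1/\delta$.

The two samples then agree throughout a bin, except with probability at most $n\Delta\nu=o(1)$. Each comparison neuron is silent in the bin with probability $(1-\delta)^{\Delta-1}/(1+\delta)$, which is bounded away from 0 and 1. This completes the proof. ∎

## Appendix E: Properties of the scaling function

Differentiation and integration by parts give

$$H_K'=H_{K+1},\qquad H_2=1+zH_1,\qquad H_{K+2}=zH_{K+1}+KH_K.\tag{E1}$$

The ratio $h_K=H_{K+1}/H_K$ therefore satisfies $h_K(h_{K+1}-z)=K$. By Cauchy–Schwarz, $h_K\le h_{K+1}$. Hence

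$$h_K(h_K-z)\le K\le h_{K+1}(h_{K+1}-z).$$

This gives $h_K\sim\sqrt K$ at fixed $z$, which is Eq. (14). For $z\ge0$ and integer $K\ge1$, it also gives

$$z<h_K\le z+\sqrt K,\qquad\sqrt{\pi/2}\;e^{z^2/2}\le H_1\le\sqrt{2\pi}\;e^{z^2/2},\tag{E2}$$

where the bounds on $H_1$ follow by completing the square. Thus $F_z(K)\to0$ and $F_z(K)/F_z(1)\to1$ as $z\to+\infty$.

To construct $Y$, let $T$ be the time at which the diffusion $dX=(z-X)\,dt+\sqrt2\,d\mathcal W$ first reaches zero, where $\mathcal W$ is a Wiener process. The function $u_K$ is bounded on $x\ge0$ and solves $\mathcal Lu_K=Ku_K$ with $u_K(0)=1$. Itô's formula gives $u_K(x)=\mathbb E_xe^{-KT}$ [15]. Therefore

$$e^{-fF_z(K)}=\lim_{j\to\infty}u_K\Big(\frac f{jH_1}\Big)^j$$

is a limit of Laplace transforms. It tends to 1 as $K\to0$, because $H_K\sim1/K$. By the continuity theorem, it is the Laplace transform of a random variable $Y\ge0$. Equation (14) shows that $Y$ is not constant. Its Laplace transform is then strictly log-convex, so $F_z$ is strictly concave.

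For $z<0$, Eq. (E1) gives

$$h_K=\frac K{|z|+h_{K+1}},\qquad F_z(K)=K\,\frac{|z|+h_1}{|z|+h_{K+1}}.$$

The first identity implies $h_K=K/|z|+O(K^2/|z|^3)$ for $K\ge1$. Substituting in the second, we find for $1\le K\le z^2$

$$F_z(K)=K-\frac{K^2}{z^2}+O\Big(\frac{K^3}{z^4}\Big).\tag{E3}$$

Setting $K=\lambda|z|$ shows that $\mathbb Ee^{-\lambda|z|(Y-f)}\to e^{f\lambda^2}$ for every $\lambda>0$ as $z\to-\infty$. Convergence of moment generating functions on an open interval implies convergence in law [21]. So $|z|(Y-f)$ tends to a centered Gaussian of variance $2f$. By Eq. (E3), $m_1=e^{-f}+O(z^{-2})$ and $m_2-m_1^2\sim2fe^{-2f}/z^2$. Hence $\psi_*$ tends to a standard Gaussian.
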